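\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\def\sn{\tilde\nu}
\def\w{\omega}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Maximal $e\mu$ signal from sneutrino pair production under the constraints of radiative lepton decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how large the cross section of $e^+e^-\to\sn\sn^*\to e^-\mu^+\w_1^+\w_1^-$ can be when $\mu\to e\gamma$ is absent at first order in the sneutrino mass splittings. The flavor change then proceeds through the tau sneutrino. We obtain the cross section in closed form, and the exact maximum of the $\sn_e\to\sn_\mu$ conversion probability for any product of the two $\tau\to l\gamma$ amplitudes. The exact maximum of the cross section is found when the $e\tau$ and $\mu\tau$ mass entries do not exceed $1/\sqrt2$ times the sneutrino width, and it is bounded on both sides otherwise. For a spectrum previously found to give at most 0.3~fb, a cross section of 11~fb is compatible with ${\rm Br}(\mu\to e\gamma)\simeq10^{-14}$, with no cancellation in that amplitude.
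\end{abstract}

\maketitle

\section{Introduction}

Sleptons, if they are found, will carry information on flavor that the leptons alone cannot give. When nearly degenerate they oscillate before decaying. The oscillation is governed by the ratio of mass splitting to width, whereas radiative lepton decays are governed by the ratio of splitting to mass \cite{krasnikov,arkani1}. The three-generation formalism was given in Ref.~\cite{arkani2}, and left-handed sleptons were studied in Refs.~\cite{hisano,nomura}.

Oshimo \cite{oshimo} calculated the process
\begin{equation}
e^+e^-\to\sn\sn^*\to e^-\mu^+\w_1^+\w_1^- ,
\label{process}
\end{equation}
where $\w_1$ is the lighter chargino. Scanning over masses and small mixing angles, he found allowed regions with cross sections between 0.05 and 0.3~fb. The limit on ${\rm Br}(\mu\to e\gamma)$ has since fallen from $1.2\times10^{-11}$ to $1.5\times10^{-13}$ \cite{meg}, and the rate allowed for direct $e$--$\mu$ mixing has fallen with it. Nomura \cite{nomura} had anticipated that muon experiments would overtake colliders for this mixing. Porod and Majerotto \cite{porod} did find large rates for $e\mu$ plus missing energy, in a random scan of all slepton mass matrices under the old limits. More recent comparisons with low-energy data \cite{calibbi,homiller} use two generations. To our knowledge the largest rate allowed with three generations has not been determined.

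In this article we treat this optimization analytically. If the $e\mu$ entry of the mass matrix vanishes, the transition $\sn_e\to\sn_\tau\to\sn_\mu$ remains. Its contribution to $\mu\to e\gamma$ is the familiar double mass insertion \cite{double}, with each insertion divided by the mass $M$. In the oscillation each insertion is divided by the width $\Gamma$ instead. At equal ${\rm Br}(\mu\to e\gamma)$ this gains a further factor of order $(M/\Gamma)^2$ over direct mixing. The relevant constraints then include $\tau\to e\gamma$ and $\tau\to\mu\gamma$, and we derive attainable upper bounds in terms of their amplitudes.

The notation is fixed in Sect.~II, and the cross section is obtained in closed form in Sect.~III. The bounds are stated and proved in Sect.~IV and evaluated in Sect.~V. Section~VI contains the summary.

\section{Interactions}

We use the interactions and notation of Ref.~\cite{oshimo}. The charginos $\w_i$ and neutralinos $\chi_n$ have mixing matrices $C_{R,L}$ and $N$, determined by $\tilde m_2$, $m_H$ and $\tan\beta$, with $\tilde m_1=(5/3)\tan^2\theta_W\,\tilde m_2$. Neglecting lepton Yukawa couplings, the sneutrinos have the common width
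\begin{equation}
\Gamma=\frac{g^2M}{16\pi}\Bigl[\sum_i|C_{R1i}|^2\Bigl(1-\frac{m_{\w_i}^2}{M^2}\Bigr)^2
+\frac12\sum_n|N_{2n}-\tan\theta_WN_{1n}|^2\Bigl(1-\frac{m_{\chi_n}^2}{M^2}\Bigr)^2\Bigr],
\end{equation}
summed over open channels. The branching ratio into $\w_1$ is denoted by $B$.

In the basis of charged-lepton mass eigenstates we write the sneutrino mass-squared matrix as
\begin{equation}
\tilde M_\nu^2=M^2+2M\Gamma H,\qquad {\rm tr}\,H=0 .
\end{equation}
The hermitian matrix $H$ has diagonal entries $h_e,h_\mu,h_\tau$, and we define
\begin{equation}
\epsilon=|H_{e\mu}|,\qquad a=|H_{e\tau}|,\qquad b=|H_{\mu\tau}|,\qquad q=2ab .
\end{equation}
As in Ref.~\cite{arkani2}, the cross section is taken at leading order in $\Gamma/M$ and $\Delta M/M$, and to all orders in $H$. The word ``exact'' below refers to this approximation.

\section{Cross section}

Let $U(t)=e^{-iHt}$, with proper time in units of $1/\Gamma$. Let $\av{\cdots}$ be the average over the decay times with weight $e^{-t_1-t_2}$, and put $P_{\alpha\beta}=\av{|U_{\alpha\beta}(t_1)|^2}$ and $P=P_{e\mu}$. The cross section of the process (\ref{process}) is \cite{arkani2,oshimo}
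\begin{equation}
\sigma=\int d\nu\,\av{|[U(t_1)AU(t_2)]_{e\mu}|^2},\qquad A={\rm diag}(f_s+f_t,f_s,f_s).
\label{amp}
\end{equation}
The opposite charge assignment is obtained by $H\to H^T$ and obeys the same bounds. The measure is
\[
d\nu=\frac{B^2g^4s\beta_{\sn}^3}{512\pi}\sin^2\theta\,d\cos\theta,\qquad \beta_{\sn}=\sqrt{1-4M^2/s},
\]
and includes a sum over the two electron helicities. For left-handed electrons the $Z$ and chargino exchanges give
\begin{equation}
f_s=\frac{\frac12-\sin^2\theta_W}{\cos^2\theta_W(s-M_Z^2)},\qquad
f_t=\sum_i\frac{|C_{R1i}|^2}{m_{\w_i}^2-M^2+s(1-\beta_{\sn}\cos\theta)/2}.
\end{equation}
For right-handed electrons we may take $f_s=\tan^2\theta_W/(s-M_Z^2)$ and $f_t=0$. Above the $Z$ pole $f_s>0$ and $f_t\ge0$. No other property of these functions enters the bounds, which therefore hold for any beam polarization.

Define $\sigma_{xy}=\int d\nu\,f_xf_y$ and $\sigma_0=\sigma_{ss}+2\sigma_{st}+\sigma_{tt}$. Then
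\begin{align}
\sigma&=\sigma_{ss}S_{ss}+2\sigma_{st}S_{st}+\sigma_{tt}S_{tt},\label{sigma}\\
S_{ss}&=\av{|U_{e\mu}(t_1+t_2)|^2},\qquad S_{tt}=P(1-P-P_{e\tau}),\nonumber\\
S_{st}&={\rm Re}\,\av{U_{e\mu}^*(t_1+t_2)U_{ee}(t_1)U_{e\mu}(t_2)}.\nonumber
\end{align}
The probability $P$ is itself measurable. By unitarity, the $\mu^+$ rate summed over the flavor of the other lepton is $\sigma_{ss}+(2\sigma_{st}+\sigma_{tt})P$.

We now evaluate these factors for $\epsilon=0$. We may assume $q>0$, since otherwise $U_{e\mu}=0$. After rephasing, $H$ is real and tridiagonal in the order $e,\tau,\mu$, so its eigenvalues $\lambda_1<\lambda_2<\lambda_3$ are distinct. Put
\begin{align}
k&=\tfrac12{\rm tr}\,H^2=a^2+b^2+\tfrac12(h_e^2+h_\mu^2+h_\tau^2),\qquad n=1+k,\qquad d=\det H,\nonumber\\
\Delta&=\prod_{i<j}\bigl[1+(\lambda_i-\lambda_j)^2\bigr]=n^2(4n-3)-27d^2 .
\label{delta}
\end{align}
The resolvent has entries $(\lambda-H)^{-1}_{e\gamma}=K_\gamma(\lambda)/D(\lambda)$, where
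\[
D=\lambda^3-k\lambda-d,\quad K_\mu=ab,\quad K_\tau=a(\lambda-h_\mu),\quad K_e=\lambda^2+h_e\lambda+h_e^2+a^2-k .
\]
Hence $U_{e\gamma}(t)=\phi[K_\gamma e^{-i\lambda t}]$, with $\phi[f]=\sum_jf(\lambda_j)/D'(\lambda_j)$. For $j=0,\dots,6$ the values of $\phi[\lambda^j]$ are $0,0,1,0,k,d,k^2$.

Let $\zeta=\lambda+i$. At an eigenvalue, $D(\zeta)=i(3\lambda^2+3i\lambda-n)$. The polynomial
\[
R=6n\lambda^2-3(3d+in)\lambda-n(4n-3)+9id
\]
satisfies $(3\lambda^2+3i\lambda-n)R=\Delta+(18n\lambda+9in-27d)D(\lambda)$. Thus $i/D(\zeta)=R/\Delta$ at each eigenvalue. Since $\av{e^{i\lambda t_1}U(t_1)}=i(\zeta-H)^{-1}$, and its square is the $\zeta$ derivative of $(\zeta-H)^{-1}$, we obtain
\begin{align*}
P_{e\gamma}&=\phi[K_\gamma(\lambda)K_\gamma(\zeta)R]/\Delta,\\
S_{ss}&=a^2b^2\,{\rm Re}\,\phi[(3\zeta^2-k)R^2]/\Delta^2,\qquad
S_{st}=a^2b^2\,{\rm Re}\,\phi[K_e(\zeta)R^2]/\Delta^2 .
\end{align*}
The required values of $\phi$ are
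\begin{align*}
\phi[R]&=6n, & \phi[R^2]&=-3\Delta-18n^2+162ind,\\
\phi[\lambda R]&=-9d-3in, & \phi[\lambda R^2]&=108nd+6i(\Delta-6n^2k),\\
\phi[\lambda^2R]&=2n^2-3n+9id, & {\rm Re}\,\phi[\lambda^2R^2]&=n\Delta-18n^2k-162d^2 .
\end{align*}
They give ${\rm Re}\,\phi[\zeta R^2]=-54nd$ and ${\rm Re}\,\phi[\zeta^2R^2]=(n-3)\Delta+6n^2(5n-3)$. Therefore
\begin{align}
P&=\frac{3q^2n}{2\Delta},\qquad P_{e\tau}=\frac{a^2(2n^2+18dh_\mu+6nh_\mu^2)}{\Delta},\label{P}\\
S_{ss}&=\frac{3q^2}{2}\Bigl[\frac{n-2}{\Delta}+\frac{6n^2(3n-2)}{\Delta^2}\Bigr],\label{Sss}\\
S_{st}&=\frac{q^2}{4\Delta^2}\bigl[(4n+6)\Delta+324d^2-54ndh_e-3(h_e^2+a^2)(\Delta+6n^2)\bigr].\label{Sst}
\end{align}
These expressions give the cross section directly from the entries of $H$.

The radiative decays are determined by a function of the same matrix:
\begin{equation}
\frac{{\rm Br}(l_\alpha\to l_\beta\gamma)}{{\rm Br}(l_\alpha\to l_\beta\nu\bar\nu)}
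=\frac{48\pi^3\alpha_{\rm em}}{G_F^2}\,\bigl|F(\tilde M_\nu^2)_{\beta\alpha}\bigr|^2 .
\end{equation}
For real $\tilde m_2$ and $m_H$, the chargino loop \cite{loop} can be written as
\begin{equation}
F(y)=\frac{g^2}{32\pi^2}\sum_i\int_0^1dx\,\frac{x^2\,[\,|C_{R1i}|^2(1-x)-2\kappa_i\,]}{(1-x)y+xm_{\w_i}^2},
\end{equation}
where the Higgsino--gaugino weights are fixed by $\sum_i\kappa_i=1$ and
\[
\sum_i\kappa_im_{\w_i}^2=\tilde m_2^2+m_H^2+\tilde m_2m_H\tan\beta+2M_W^2\cos^2\beta .
\]
As in Ref.~\cite{oshimo}, we keep only this loop in numerical values.

At first order the off-diagonal amplitudes are $2M\Gamma F'(M^2)H_{\beta\alpha}$. Provided $F'(M^2)\neq0$, the three decays thus measure $\epsilon$, $a$ and $b$. For $\epsilon=0$ the $\mu e$ amplitude is $ab\,\phi[F(M^2+2M\Gamma\lambda)]$. This is a second divided difference, as in Ref.~\cite{dedes}, so that
\begin{equation}
|F(\tilde M_\nu^2)_{e\mu}|=q\,M^2\Gamma^2|F''(\xi)|
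\label{second}
\end{equation}
for some $\xi$ between the smallest and largest squared sneutrino mass. At fixed $H$, ${\rm Br}(\mu\to e\gamma)$ is therefore of order $(\Gamma/M)^4$, while the factors (\ref{P})--(\ref{Sst}) do not depend on $\Gamma/M$.

\section{Upper bounds}

Let $\sigma_{\max}(q_0)$ be the supremum of $\sigma$ over all $H$ with $\epsilon=0$ and $a^2,b^2\le q_0/2$, the diagonal entries being arbitrary. The condition on $a$ and $b$ is a common limit on the two $\tau$ amplitudes; the present limits on them are nearly equal. The extremal matrices belong to the family
\begin{equation}
H(q,h)=\begin{pmatrix}0&0&\sqrt{q/2}\\0&0&\sqrt{q/2}\\ \sqrt{q/2}&\sqrt{q/2}&h\end{pmatrix}-\frac h3 .
\end{equation}
We prove four statements.

\medskip\noindent
(A) For $\epsilon=0$ and any given $q$, the maximum of $P$ is
\begin{equation}
\Phi(q)=\begin{cases}
\dfrac{3q^2}{2(1+q)(1+4q)}, & q\le q_c,\\[2ex]
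\dfrac{(\sqrt{1+q}-1)^2}{2(q-2)}, & q>q_c,
\end{cases}
\qquad q_c=\frac{13+3\sqrt{21}}2 .
\end{equation}

\noindent
(B) For $q_0\le1$ the three factors in Eq.~(\ref{sigma}) are maximized simultaneously by $H(q_0,0)$. Consequently $\sigma_{\max}(q_0)=\sigma_*(q_0)$, where
\begin{equation}
\sigma_*(q)=\frac{q^2\bigl[6(5+15q+4q^2)\sigma_{ss}+(20+67q+20q^2)\sigma_{st}+3(2+8q+3q^2)\sigma_{tt}\bigr]}{4(1+q)^2(1+4q)^2}
\label{star}
\end{equation}
is the cross section for $H(q,0)$.

\medskip\noindent
(C) With $C=\sigma_{ss}+\sigma_{st}$, every $H$ gives
\begin{equation}
\sigma\le\sigma_\infty=\frac{(3C+\sigma_{tt})^2}{4(4C+\sigma_{tt})}.
\end{equation}
Moreover $\sigma_{\max}(q_0)=\sigma_\infty-O(1/q_0)$ for large $q_0$, and $\sigma_{\max}(q_0)>\sigma_\infty/2.6$ for all $q_0\ge1$.

\medskip\noindent
(D) Switching on an $e\mu$ entry of modulus $\epsilon$ changes $\sqrt\sigma$ by at most $\epsilon\sqrt{6\sigma_0}$, and $\sqrt P$ by at most $\sqrt2\,\epsilon$.

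\medskip
{\it Proof of (A).} Let $u=\lambda_2-\lambda_1$ and $v=\lambda_3-\lambda_2$. The residues $c_j=ab/D'(\lambda_j)$ are products of entries from two rows of an orthogonal matrix, so $\sum_j|c_j|\le1$. They have signs $+,-,+$ and sum to zero. Hence $\sum_j|c_j|=2|c_2|=q/(uv)$, which gives $uv\ge q$.

Put $r=3n-2=1+u^2+uv+v^2$. Then $\Delta=r^2+u^2v^2(r-1+uv)$. Also $k\ge a^2+b^2\ge q$. We conclude that
\begin{equation}
\Delta\ge\Delta_q(n)\equiv r^2+q^2(r-1+q),\qquad n\ge1+q .
\label{spec}
\end{equation}
The matrix $H(q,h)$ has $uv=q$ and $n=1+q+h^2/3$, so equality in the first relation is attained for every allowed $n$. The special role of mirror-symmetric chains is familiar from quantum state transfer \cite{transfer}.

With $y=r+q$ and $c=q-2$, Eqs.~(\ref{P}) and (\ref{spec}) give
\[
P\le\frac{q^2(y-c)}{2y(y+qc)},\qquad y-c\ge3(1+q).
\]
The $y$ derivative of the right side has the sign of $(1+q)c^2-(y-c)^2$. If $9(1+q)\ge c^2$, that is $q\le q_c$, the maximum lies at the endpoint $h=0$. Otherwise it lies at $y-c=c\sqrt{1+q}$. Substitution gives $\Phi$.

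\medskip
{\it Proof of (B).} Take any allowed $H$, so that $q\le q_0\le1$. Put $\rho=q^2/(2q_0)$. The limit on $b$ implies $a^2\ge\rho$, and
\[
\rho\le q/2\le\min\{1/2,\,(n-1)/2\}.
\]
We first bound each factor by a function of $n$ and $\Delta$. We then lower $\Delta$ to $\Delta_q(n)$, lower $n$ to $1+q$, and raise $q$ to $q_0$, showing that the bounds increase at each step.

{\it Step 1.} Completing squares gives
\[
-54ndh_e-3h_e^2(\Delta+6n^2)\le\tfrac{81}2d^2,\qquad 18dh_\mu+6nh_\mu^2\ge-\frac{27d^2}{2n}.
\]
We eliminate $d^2$ by Eq.~(\ref{delta}) and replace $a^2$ by $\rho$. This gives $P_{e\tau}\ge\rho/(2n)+\rho P/q^2$ and
\begin{align*}
S_{st}&\le G_{st}=\frac{q^2}4\Bigl(\frac{g_1}\Delta+\frac{g_2}{\Delta^2}\Bigr),\qquad
g_1=4n-\tfrac{15}2-3\rho,\quad g_2=n^2\bigl(54n-\tfrac{81}2-18\rho\bigr),\\
S_{tt}&\le G_{tt}=P\Bigl[1-\Bigl(1+\frac\rho{q^2}\Bigr)P-\frac\rho{2n}\Bigr],\qquad P=\frac{3q^2n}{2\Delta}.
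\end{align*}
Let $G_{ss}$ be the right side of Eq.~(\ref{Sss}).

{\it Step 2.} Each $G$ decreases with $\Delta$ on the range $\Delta_q(n)\le\Delta\le n^2(4n-3)$. For $G_{ss}$ and $G_{st}$ this follows from
\begin{equation}
n-2+\frac{12n^2r}\Delta>0,\qquad g_1+\frac{2g_2}\Delta>0 ,
\label{pos}
\end{equation}
which hold because $12n^2r/\Delta\ge9$, $g_1\ge-5$ and $g_2/\Delta\ge9/2$.

For $G_{tt}$, the proof of (A) gives $n/\Delta\le1/[(1+q)(1+4q)]\le1/(9q)$ and $P\le3/20$. Also $\rho/n\le1/4$. Hence
\begin{equation}
\Lambda\equiv\frac{\partial G_{tt}}{\partial P}=1-2P-\frac{3n\rho}\Delta-\frac\rho{2n}\ge1-\frac3{10}-\frac16-\frac18>\frac25 .
\label{Lam}
\end{equation}

{\it Step 3.} Now set $\Delta=\Delta_q(n)$ and vary $n\ge1+q$ at fixed $q$ and $\rho$. Since $r\ge1+3q\ge4q^2$,
\begin{equation}
\Delta\le\frac54r^2,\qquad \ell\equiv\frac{d\ln\Delta}{dn}=\frac{3(2r+q^2)}\Delta\ge\frac{27}{5r}.
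\label{ell}
\end{equation}
The last inequality is equivalent to $r(r-4q^2)+9q^2(1-q)\ge0$. All decimals in this step are exact. By Eqs.~(\ref{pos}) and (\ref{ell}),
\begin{align*}
\frac{2\Delta}{3q^2}\frac{dG_{ss}}{dn}
&=1+\frac{54n^2-24n}\Delta-\ell\Bigl(n-2+\frac{12n^2r}\Delta\Bigr)\\
&\le1-\frac{5.4(n-2)}r-\frac{10.8n^2+24n}\Delta
\le-\frac{15.84n^2-12n+17.6}{r^2}<0 .
\end{align*}
In the same way, with $g_2'=dg_2/dn$,
\[
\frac{4r\Delta}{q^2}\frac{dG_{st}}{dn}\le4r-5.4g_1+\frac{rg_2'-10.8g_2}\Delta .
\]
Both $4r-5.4g_1$ and $rg_2'-10.8g_2$ increase with $\rho$. Inserting $\rho\le(n-1)/2$ gives
\[
4r-5.4g_1\le24.4-1.5n<23,\qquad rg_2'-10.8g_2\le-(54n^3+136.8n^2-126n)<0 .
\]
With $\Delta\le5r^2/4$ and $n=1+k$, it follows that
\[
\frac{4r\Delta}{q^2}\frac{dG_{st}}{dn}\le-\frac{4}{5r^2}\,(36.05+137.1k+40.05k^2+54k^3)<0 .
\]
Finally $\ell\ge9/(5n)$, so Eq.~(\ref{Lam}) gives
\[
\frac{dG_{tt}}{dn}=-\Bigl(\ell-\frac1n\Bigr)P\Lambda+\frac{\rho P}{2n^2}\le\frac Pn\Bigl(-\frac8{25}+\frac18\Bigr)<0 .
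\]

{\it Step 4.} At $n=1+q$ we have $\Delta=n^2m$ with $m=1+4q$. The bounds become
\[
G_{ss}=\frac{3q^2(5+15q+4q^2)}{2n^2m^2},\qquad G_{st}=\frac14\Bigl(J_1-\frac{J_2}{q_0}\Bigr),\qquad G_{tt}=P(1-P-y),
\]
where now
\[
J_1=\frac{q^2(10+4q)}{n^2m},\quad J_2=\frac{3q^4(7+4q)}{2n^2m^2},\quad P=\frac{3q^2}{2nm},\quad y=\frac{q^2}{q_0m}.
\]
Write $\delta f=d\ln f/d\ln q$. For $q\le q_0\le1$,
\[
\delta G_{ss}=\frac2n+\frac2m-\frac{10+15q}{5+15q+4q^2}\ge\frac2m-\frac1{1+3q}>0 .
\]
Next,
\[
\delta J_1=\frac2n+\frac1m-1+\frac{2q}{5+2q},\qquad \delta J_2=\frac2n+\frac2m+\frac{4q}{7+4q}>0,
\]
and $J_2/(q_0J_1)\le3q(7+4q)/[4(5+2q)m]\le1/4$. Thus $G_{st}$ increases, because
\begin{align*}
\delta J_1-\tfrac14\delta J_2&=\frac3{2n}+\frac1{2m}-1+\frac{q(9+6q)}{(5+2q)(7+4q)}\\
&\ge\frac{9-3q}8+\frac1{10}-1+\frac q6\ge\frac1{60}.
\end{align*}
Lastly $P\le3/20$ and $y\le1/5$, so
\[
\frac qP\frac{dG_{tt}}{dq}=\Bigl(\frac1n+\frac1m\Bigr)(1-2P-y)-\Bigl(1+\frac1m\Bigr)y
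\ge\frac1{2n}-\frac15+\frac3{10m}>0 .
\]
All three bounds are therefore largest at $q=q_0$. For $H(q_0,0)$ we have $d=h_e=h_\mu=0$ and $a^2=\rho$, so every inequality is saturated. The values at $q=q_0$ give Eq.~(\ref{star}).

\medskip
{\it Proof of (C).} Let $\Pi_\alpha$ project on flavor $\alpha$, and put $X=\av{U^\dagger\Pi_eU}$ and $Y=\av{U\Pi_\mu U^\dagger}$. Then $\sigma=\int d\nu\,{\rm tr}(XAYA)$. With $y_1=P_{e\tau}$ and $y_2=P_{\tau\mu}$, the diagonals of $X$ and $Y$ are $(1-P-y_1,P,y_1)$ and $(P,1-P-y_2,y_2)$.

The difference $t_1-t_2$ has density $e^{-|t|}/2$, and $|U_{ee}(t)|$ is even. Hence ${\rm tr}\,X^2=\av{|U_{ee}(t_1-t_2)|^2}=P_{ee}$, so that
\[
\sum_{\gamma\ne\gamma'}|X_{\gamma\gamma'}|^2=P-2P^2+(1-2P)y_1-2y_1^2 .
\]
The same holds for $Y$ with $y_2$ in place of $y_1$. The off-diagonal terms of $\sigma$ carry the weights $C$ or $\sigma_{ss}\le C$, and $|X_{\gamma\gamma'}Y_{\gamma'\gamma}|\le(|X_{\gamma\gamma'}|^2+|Y_{\gamma'\gamma}|^2)/2$. Put $w_1=\sigma_0+C$, $w_2=\sigma_{ss}+C$ and $W=w_1+w_2=4C+\sigma_{tt}$. Adding the diagonal terms, we find
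\[
\sigma\le(W-C-w_1y_1-w_2y_2)P-WP^2+\tfrac12C(y_1+y_2)+\sigma_{ss}y_1y_2-C(y_1^2+y_2^2).
\]
The maximum over real $P$ is $\sigma_\infty$ plus linear and quadratic terms in $y_1,y_2$.

By the Schwarz inequality $C^2\le\sigma_0\sigma_{ss}$. The coefficient of $y_1$ is thus $(Cw_1-W\sigma_0)/2W\le-\sigma_0w_1/2W\le-\sigma_0/4$. That of $y_2$ is $(Cw_2-W\sigma_{ss})/2W\le0$. For the quadratic terms we use $(w_1y_1+w_2y_2)^2\le W(w_1y_1^2+w_2y_2^2)$ and $2y_1y_2\le y_1^2+y_2^2$, which bound them by
\[
\tfrac14(\sigma_0-3C+2\sigma_{ss})y_1^2+\tfrac34(\sigma_{ss}-C)y_2^2\le\tfrac14\sigma_0y_1^2 .
\]
Therefore $\sigma\le\sigma_\infty-\sigma_0y_1(1-y_1)/4\le\sigma_\infty$.

To approach this value, take $H(q_0,u-v)$ with $u=q_0/v$ and $v$ fixed. Up to a common phase,
\[
U_{ee}=\frac{f+1}2,\qquad U_{e\mu}=\frac{f-1}2,\qquad f=\frac{ue^{ivt}+ve^{-iut}}{u+v}.
\]
Uniformly in $t$, $|f-e^{ivt}|\le2v^2/q_0$. The limit $f=e^{ivt}$ describes maximal two-generation mixing, for which \cite{arkani2}
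\[
\sigma=CP(3-4P)+\sigma_{tt}P(1-P),\qquad P=\frac{v^2}{2(1+v^2)} .
\]
This equals $\sigma_\infty$ at $v^2=3+\sigma_{tt}/C$. The same expression shows that $\sigma_\infty\le9C/16+\sigma_{tt}/4$, which is less than $2.6\,\sigma_*(1)$ term by term.

\medskip
{\it Proof of (D).} The perturbation has operator norm $\epsilon$, so it changes $U(t)$ by at most $\epsilon t$ in norm. The amplitude in Eq.~(\ref{amp}) then changes by at most $\epsilon(f_s+f_t)(t_1+t_2)$. The triangle inequality, with $\av{(t_1+t_2)^2}=6$ and $\av{t_1^2}=2$, gives the statement.

\medskip
For direct mixing alone, $q=0$, the same estimate gives $|U_{e\mu}(t)|\le\epsilon t$ and hence
\begin{equation}
\sigma\le\epsilon^2(6\sigma_{ss}+6\sigma_{st}+2\sigma_{tt}).
\label{direct}
\end{equation}
We compare this with Eq.~(\ref{star}) at small $q$ and equal ${\rm Br}(\mu\to e\gamma)$. By Eq.~(\ref{second}), the cross section through $\sn_\tau$ is larger by a factor of at least $3[F'/(M\Gamma F'')]^2$, which is of order $(M/\Gamma)^2$.

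\section{Numerical analyses}

The numbers below are evaluations of the formulae above; no scan or simulation is involved. For comparison we adopt set (a) of Ref.~\cite{oshimo}: $M=\tilde m_2=m_H=200$~GeV, $\tan\beta=5$ and $\sqrt s=500$~GeV. We take $M_W=80.4$~GeV, $M_Z=91.2$~GeV, $\cos\theta_W=M_W/M_Z$ and $g^2=0.4265$.

The charginos have masses $(138,272)$~GeV, with $|C_{R1i}|^2=(0.609,0.391)$ and $\kappa_i=(-3.77,4.77)$. The two accessible neutralinos have masses $(83,146)$~GeV, with $|N_{2n}-\tan\theta_WN_{1n}|^2=(0.436,0.232)$. It follows that
\begin{gather*}
\Gamma=0.579~{\rm GeV},\qquad B=0.489,\qquad(\sigma_{ss},\sigma_{st},\sigma_{tt})=(2.72,\ 10.35,\ 73.1)~{\rm fb},\\
M^2F'=-3.76\times10^{-8}~{\rm GeV}^{-2},\qquad M^4F''=4.10\times10^{-8}~{\rm GeV}^{-2}.
\end{gather*}
The branching ratios are
\[
{\rm Br}(\tau\to e\gamma)=6.7\times10^{-10}a^2,\qquad{\rm Br}(\tau\to\mu\gamma)=6.6\times10^{-10}b^2 .
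\]
For $\mu\to e\gamma$ they are $3.8\times10^{-9}\epsilon^2$ if $q=0$, and $9.4\times10^{-15}q^2$ if $\epsilon=0$.

As a check, consider two-generation mixing with angle 0.02 at the old limit $1.2\times10^{-11}$. These inputs give 0.063~fb, within the range 0.05--0.07~fb of Fig.~1 in Ref.~\cite{oshimo}.

The present limit requires $\epsilon<6.3\times10^{-3}$ for direct mixing, and Eq.~(\ref{direct}) then allows at most 0.009~fb. The limits ${\rm Br}(\tau\to e\gamma)<3.3\times10^{-8}$ and ${\rm Br}(\tau\to\mu\gamma)<4.2\times10^{-8}$ \cite{tau} allow $a^2<49$ and $b^2<64$. Table~\ref{tab} shows what mixing through $\sn_\tau$ gives.

\begin{table}[h]
\caption{Cross sections for set (a). The branching ratio for $\tau\to\mu\gamma$ is within 3\% of that for $\tau\to e\gamma$. The rows with $q=1/3$ and $q=1$ are exact maxima by statement (B).\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
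Mass matrix & $\sigma$ (fb) & ${\rm Br}(\mu\to e\gamma)$ & ${\rm Br}(\tau\to e\gamma)$\\
\hline
direct mixing only & $\le0.009$ & $1.5\times10^{-13}$ & 0\\
$H(1/3,0)$ & 5.0 & $1.0\times10^{-15}$ & $1.1\times10^{-10}$\\
$H(1,0)$ & 10.9 & $9.4\times10^{-15}$ & $3.4\times10^{-10}$\\
$H(3,0)$ & 14.3 & $8.5\times10^{-14}$ & $1.0\times10^{-9}$\\
$H(96,37.6)$ & 22.7 & see text & $3.2\times10^{-8}$\\
any $H$ & $\le25.2$ & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

For $H(1,0)$ the masses are $200$ and $200\pm0.6$~GeV, so the degenerate approximation is good. The cross section is more than 30 times the largest value in Ref.~\cite{oshimo}, and more than 1000 times what direct mixing now allows. The rate of $\mu\to e\gamma$ is a factor 16 below its limit, which leaves room for the omitted neutralino loops. What is needed is a small $e\mu$ entry and diagonal entries that agree to about a width. No cancellation between contributions to $\mu\to e\gamma$ is used.

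For $q>4$ the second-order amplitude (\ref{second}) must be cancelled by a real $e\mu$ entry. This entry is about $1.6\times10^{-3}q$, a correction of order $\Gamma/M$ at fixed $H$. If this cancellation is admitted, the last two rows place the maximum under all three present limits between about 23 and 25~fb. The matrix $H(96,37.6)$ has $\Delta M/M\simeq0.12$, so corrections of this relative order apply to the lower value.

The bounds can also be read backwards. For negligible $\epsilon$, a signal above 5~fb requires one of the radiative $\tau$ decays to have a branching ratio of at least $1.1\times10^{-10}$. This value cannot be improved. Statement (D) controls the effect of $\epsilon$. For $q_0=1$ the muon limit allows $\epsilon<8\times10^{-3}$ even with a cancellation, which raises the bound from 10.9~fb to at most 12.2~fb.

Set (a) serves only for comparison, and we do not claim that it survives direct searches at the LHC. Statements (A)--(D) hold for any spectrum. If all superparticle masses and $\sqrt s$ are scaled up at fixed $H$, the cross section falls roughly as $M^{-2}$ and the radiative rates as $M^{-4}$. Backgrounds and detector efficiencies have not been included.

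\section{Summary}

We have studied the largest $e\mu$ signal from sneutrino pairs that radiative lepton decays allow. With no direct $e$--$\mu$ entry, the cross section is given in closed form by Eqs.~(\ref{sigma}) and (\ref{P})--(\ref{Sst}). The conversion probability has the exact maximum $\Phi(q)$ for every product of the two $\tau$ amplitudes. The cross section has the exact maximum $\sigma_*(q_0)$ for $q_0\le1$, whatever the relative size of $Z$ and chargino exchange. For $q_0>1$ we have not found the exact maximum. It lies within a factor 2.6 of the bound $\sigma_\infty$, valid for all mass matrices, and tends to that bound as $q_0$ grows. Since the accompanying rate of $\mu\to e\gamma$ is of order $(\Gamma/M)^4$, the present limit on this decay does not exclude an $e\mu$ signal of order 10~fb for the spectrum considered.

\end{document}
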